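\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\boldsymbol\epsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\Lm}{\mathsf L}

\begin{document}

\title{The Optimal Second Law for Generic Null Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which changes of a smooth null boundary are allowed in Einstein gravity under the null energy condition (NEC), in any dimension $d\geq4$ and arbitrarily far from stationarity. The area elements and expansions of two cuts give an explicit upper bound on the distance between their conformal metrics. This law holds on every generator, for every clock, and is strictly stronger than non-negativity of entropy production. It also has a converse. Two spacetime germs obeying the strict NEC can be joined along a null boundary obeying the strict NEC if and only if the bound holds strictly, and gravitational waves alone suffice to join the intrinsic data. We deduce an optimal quantitative area theorem and a sharp speed limit for horizon deformations. We also prove the suggestion of Shajiee, Sheikh-Jabbari and Taghiloo that no integrable entropy obeys the second law for all admissible clocks, and find the exact threshold. For clocks with temperature in a given interval, a continuous entropy exists precisely when the interval is bounded away from zero, and a differentiable one precisely when it is a single point.
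\end{abstract}
\maketitle

\section{Introduction}

The second law entered General Relativity through the area theorem \cite{Hawking} and the identification of horizon area with entropy \cite{Bekenstein}. Jacobson's derivation of the field equations from the Clausius relation \cite{Jacobson} then indicated that thermodynamics applies to null surfaces in general. A generic null surface, however, can shrink, and its second law cannot be an area theorem.

Several replacements are known. The entropy of Hollands, Wald and Zhang (HWZ) increases perturbatively around a stationary horizon \cite{HWZ}; see also \cite{RignonBret,VisserYan}, and \cite{Ashtekar} for marginally trapped tubes. Exact monotonicity holds for special clocks, such as the dressing time of \cite{CFL} or a clock whose temperature is tied to the area element \cite{SSTNoether}. Shajiee, Sheikh-Jabbari and Taghiloo (SST) obtained an exact local second law for \emph{every} admissible clock of positive temperature \cite{SST}. Their entropy is a non-integrable one-form, so its change depends on the history. They suggested that an integrable charge cannot obey the second law in this generality, and left the question open. Most recently, Koivisto gave an integrable entropy in four dimensions that is exactly monotone once an affine origin is fixed \cite{Koivisto}, which amounts to using a clock of constant temperature.

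All these entropies involve the metric of a cut only through its area element, and all these laws are necessary conditions. In ordinary thermodynamics the second law is also sufficient: it decides whether one state can be reached from another \cite{LiebYngvason}. Away from equilibrium this may require a whole family of inequalities \cite{Brandao}. One can ask the same of gravity. Given two cuts, is there a null boundary leading from the first to the second?

In this paper we answer this question. We show that a change of shape requires a definite amount of focusing, and compute that amount exactly. The result, \eqref{eq:law}, needs no knowledge of the matter or radiation that crossed the boundary between the cuts. We then prove a converse, which shows that it cannot be strengthened. Finally, we settle the question raised by SST.

The closest earlier inequality known to us is the field excursion bound of Herderschee and Wall \cite{FEB}, who use focusing to limit a distance in scalar field space. We sharpen it as well. The idea of bounding dissipation by a distance is due to Salamon and Berry \cite{SalamonBerry}, and was applied to sequences of equilibrium black holes in \cite{Bravetti}. Our converse is a characteristic gluing statement in the spirit of \cite{ACR,KehleUnger}. It needs neither smallness nor symmetry, but in vacuum it concerns only intrinsic data.

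\section{Geometric setup and endpoint data}

Let $\cN\simeq[t_1,t_2]\times\Sigma$ be a smooth null boundary in a spacetime of dimension $d\geq4$, and set $m:=d-2$. The cuts are compact without boundary, and $x\in\Sigma$ labels the generators. Let $k=\partial_v$ be a future-directed affine generator. A prime denotes $\partial_v$, and subscripts $1,2$ denote values on the first and last cuts.

We fix a reference area form $\eps_\star$ and split the metric of a cut into a size $r>0$ and a shape $\gamma$ with area form $\eps_\star$:
\begin{equation}
 q_{ab}=r^2\gamma_{ab},\qquad \eps_\Sigma=r^m\eps_\star .
\end{equation}
At each $x$ the shapes form the symmetric space $SL(m,\mathbb R)/SO(m)$. We normalize its metric by
\begin{equation}
 |\delta\gamma|^2:=\frac1{4m}\tr\big[(\gamma^{-1}\delta\gamma)^2\big].
\end{equation}
The unique geodesic from $\gamma_1$ to $\gamma_2$ and its length $\ell$ are \cite{Bhatia}
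\begin{equation}
\begin{split}
 \Gamma(\xi)&=\gamma_1\exp\big[\xi\ln(\gamma_1^{-1}\gamma_2)\big],\qquad 0\leq\xi\leq1,\\
 \ell^2&=\frac1{4m}\tr\ln^2(\gamma_1^{-1}\gamma_2).
\end{split}\label{eq:geodesic}
\end{equation}
For $d=4$, the generators carry a small circle on the first cut to an ellipse of axis ratio $e^{2\ell}$ on the last.

The expansion is $\theta_k=mr'/r$ and the shear is $N_k=\frac12\gamma^{-1}\gamma'$. The Raychaudhuri equation therefore reads
\begin{equation}
 r''+\Big(|\gamma'|^2+\frac{R_{kk}}m\Big)r=0 .
 \label{eq:ray}
\end{equation}
For any cosmological constant $\Lambda$, the NEC states that $R_{\mu\nu}y^\mu y^\nu\geq0$ for all null $y\neq0$. We call it \emph{strict} if the inequality is always strict.

\textbf{Focusing factors.} With $\Delta v=v_2-v_1$, define
\begin{equation}
 A:=\frac{r_1+r_1'\Delta v}{r_2},\qquad
 B:=\frac{r_2-r_2'\Delta v}{r_1}.
 \label{eq:AB}
\end{equation}
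Each factor extrapolates the size linearly from one cut to the other and compares it with the actual size there. Like $\ell$, they are independent of $\eps_\star$ and of the choice of affine parameter. Taylor's formula gives
\begin{equation}
\begin{split}
 r_2(A-1)&=\int_{v_1}^{v_2}(v_2-v)(-r'')\,\dd v,\\
 r_1(B-1)&=\int_{v_1}^{v_2}(v-v_1)(-r'')\,\dd v .
\end{split}\label{eq:taylor}
\end{equation}
The NEC thus implies $A,B\geq1$. If either factor equals $1$, then $r''\equiv0$, so $A=B=1$ and $\ell=0$.

\section{Physical observers and the temperature protocol}

On $\cN$, an admissible clock in the sense of \cite{SST} is a null generator $\zeta=fk$, $f>0$, whose flow takes cuts to cuts. We label the cuts so that $\zeta=\partial_t$. The non-affinity and temperature of the clock are
\begin{equation}
 \kappa_\zeta=f'=\partial_t\ln f>0,\qquad \mathcal T_\zeta=\frac{\kappa_\zeta}{2\pi}.
\end{equation}
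We call the function $\kappa_\zeta(t,x)$ the \emph{protocol}, and call the clock \emph{isothermal} if $\partial_t\kappa_\zeta=0$. Since $\dd v=f\dd t$ along a generator, the protocol fixes $v$ up to an affine transformation. In terms of $\theta_\zeta=f\theta_k$,
\begin{equation}
\begin{gathered}
 A=\frac{r_1}{r_2}\Big(1+\frac{\tau\theta_{\zeta,1}}m\Big),\quad
 B=\frac{r_2}{r_1}\Big(1-\frac{\tau e^{-\eta}\theta_{\zeta,2}}m\Big),\\
 \tau:=\int_{t_1}^{t_2}\!\dd t\,\exp\!\int_{t_1}^{t}\!\kappa_\zeta,\qquad
 \eta:=\int_{t_1}^{t_2}\!\kappa_\zeta\,\dd t .
\end{gathered}\label{eq:ABclock}
\end{equation}
An observer who knows the protocol can therefore compute $A$, $B$ and $\ell$ from $(q,\theta_\zeta)$ on the two cuts.

The entropy production of \cite{SST} is
\begin{equation}
 \boldsymbol{\mathcal P}_\zeta
 =\frac{f^2\eps_\Sigma}{4G\kappa_\zeta}\big(\tr N_k^2+R_{kk}\big)
 =-\frac{mf^2\eps_\Sigma}{4G\kappa_\zeta}\,\frac{r''}r .
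 \label{eq:P}
\end{equation}
By \eqref{eq:taylor}, the law $\boldsymbol{\mathcal P}_\zeta\geq0$ is equivalent to $A,B\geq1$ for all pairs of cuts. The entropy of \cite{Koivisto} is $\frac1{4G}\int\eps_\star\max(r-vr',0)^2$ with $v>0$. Its monotonicity also follows from $A,B\geq1$, because the change of $r-vr'$ is $\int v(-r'')\dd v$, a positive combination of the two integrals \eqref{eq:taylor}. Neither monotonicity statement bounds $\ell$.

\section{The optimal second law}

Fix a generator and normalize $v_1=0$, $v_2=1$. For real $P,Q$ with $\nu:=P+Q>0$, introduce the positive affine functions
\begin{equation}
\begin{split}
 \lambda_+&=(1-v)\,r_1+v\,r_2e^{P},\\
 \lambda_-&=(1-v)\,r_1+v\,r_2e^{-Q}.
\end{split}
\end{equation}
Their Wronskian $W=\lambda_+'\lambda_--\lambda_+\lambda_-'$ is a positive constant. Hence $\sigma:=\ln(\lambda_+/\lambda_-)$ increases from $0$ to $\nu$, with $h:=\dd v/\dd\sigma=\lambda_+\lambda_-/W$. We use $\sigma$ as an auxiliary time, write a dot for $\dd/\dd\sigma$, and set
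\begin{equation}
 w:=\frac{\dd}{\dd\sigma}\ln\frac r{\lambda_-},\qquad\text{so that}\quad
 \int_0^\nu w\,\dd\sigma=Q .
\end{equation}
If $r=\lambda_-\tilde r(z)$ with $z=e^\sigma$, then $r''=W^2\tilde r_{zz}/\lambda_-^3$. Thus $h^2r''/r=z^2\tilde r_{zz}/\tilde r=\dot w+w^2-w$, and \eqref{eq:ray} becomes
\begin{equation}
 w(1-w)-\dot w=|\dot\gamma|^2+\frac{h^2R_{kk}}m .
 \label{eq:riccati}
\end{equation}

The end values of $w$ are fixed by the focusing factors. Indeed, $r'/r=w\lambda_+'/\lambda_++(1-w)\lambda_-'/\lambda_-$, and inserting this in \eqref{eq:AB} gives
\begin{equation}
\begin{split}
 A&=w_1e^{P}+(1-w_1)e^{-Q},\\
 B&=w_2e^{-P}+(1-w_2)e^{Q}.
\end{split}\label{eq:wends}
\end{equation}
Let $\alpha:=Q/\nu$ be the mean of $w$. Then $\int w(1-w)\dd\sigma=PQ/\nu-\int(w-\alpha)^2\dd\sigma$. Integrating \eqref{eq:riccati} yields the identity
\begin{equation}
 F_{PQ}=\nu\int_0^\nu\!\dd\sigma
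 \Big[(w-\alpha)^2+|\dot\gamma|^2+\frac{h^2R_{kk}}m\Big],
 \label{eq:identity}
\end{equation}
whose left-hand side depends only on the endpoints:
\begin{equation}
\begin{split}
 F_{PQ}&:=PQ+\nu(w_1-w_2)\\
 &\;=PQ+\nu\,\frac{Ae^Q+Be^P-1-e^\nu}{e^\nu-1}.
\end{split}\label{eq:F}
\end{equation}
By the Cauchy--Schwarz inequality, $\nu\int|\dot\gamma|^2\dd\sigma\geq(\int|\dot\gamma|\dd\sigma)^2\geq\ell^2$. Under the NEC we thus have a two-parameter family of laws,
\begin{equation}
 \ell^2\leq F_{PQ}(A,B).
 \label{eq:family}
\end{equation}

\textbf{The strongest member.} Appendix~\ref{app:L} shows that for all $A,B>1$ there is exactly one pair $P,Q>0$ with
\begin{equation}
 A=\frac{Qe^{P}+Pe^{-Q}}{P+Q},\qquad
 B=\frac{Pe^{Q}+Qe^{-P}}{P+Q}.
 \label{eq:PQ}
\end{equation}
We define $\Lm(A,B):=\sqrt{PQ}$, and put $\Lm=0$ if $A=1$ or $B=1$. For this pair, \eqref{eq:wends} gives $w_1=w_2=\alpha$, so $F_{PQ}=PQ$. On every generator, therefore,
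\begin{equation}
 \boxed{\;A\geq1,\qquad B\geq1,\qquad \ell\leq\Lm(A,B).\;}
 \label{eq:law}
\end{equation}
For $A,B>1$, \eqref{eq:identity} shows that $\ell=\Lm$ requires
\begin{equation}
 r=\lambda_+^{\alpha}\lambda_-^{1-\alpha},\qquad
 \gamma=\Gamma(\sigma/\nu),\qquad R_{kk}=0 .
 \label{eq:extremal}
\end{equation}
Conversely, when $\ell=\Lm$ this profile has the prescribed end data and solves \eqref{eq:riccati}, since $w\equiv\alpha$ and $|\dot\gamma|^2=PQ/\nu^2=\alpha(1-\alpha)$. The bound is thus attained for all $A,B>1$.

Some comments are in order.
\begin{enumerate}
\item The function $\Lm$ is strictly increasing in each argument on $(1,\infty)^2$, and there (Appendix~\ref{app:L})
\begin{equation}
 \Lm^2>\ln A\,\ln B,\qquad \cosh^2\Lm\leq AB,
 \label{eq:Lbounds}
\end{equation}
with equality in the second relation when $A=B$. A simple consequence of \eqref{eq:law} is therefore
\begin{equation}
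 AB\geq\cosh^2\ell .
 \label{eq:cosh}
\end{equation}
For example, $A=B=5/4$ in $d=4$ permits axis ratios up to $4$ and no larger, whereas $A,B\geq1$ places no limit on them.

\item Suppose that the matter consists of scalars with kinetic term $-\frac12\mathcal G_{IJ}\partial\phi^I\!\cdot\partial\phi^J$, $\mathcal G>0$, and any potential, together with other fields obeying the NEC. Then $R_{kk}\geq8\pi G\,\mathcal G(\phi',\phi')$. Applying Cauchy--Schwarz also to the last term of \eqref{eq:identity} gives \eqref{eq:law} with
\begin{equation}
 \ell^2\to\ell^2+\frac{8\pi G}m\operatorname{dist}_{\mathcal G}(\phi_1,\phi_2)^2 .
\end{equation}
The bound of \cite{FEB} has the form $2\ell\leq|\ln(\theta_{k,2}/\theta_{k,1})|$ in this notation. It follows from $-\theta_k'=\theta_k^2/m+mu^2\geq2|\theta_k|u$, where $u:=\sqrt{-r''/r}$, when $\theta_k$ has no zero. The profile \eqref{eq:extremal} must obey it, so \eqref{eq:law} is never weaker. Moreover, \eqref{eq:law} stays finite when the expansion vanishes or changes sign.

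\item The passage to $\sigma$ is a classical Liouville transformation. The integral $\int u\,\dd v$ is the centro-affine arc length \cite{GardnerWilkens} of the plane curve $(1,v)/r$, and \eqref{eq:extremal} corresponds to the power curves of that geometry.
\end{enumerate}

\textbf{Horizons.} Consider an isothermal clock, and a generator that is regular for all $-\infty<t<\infty$. Then $v=e^{\kappa_\zeta t}$ is affine, and $r$ is positive and concave on $0<v<\infty$. This forces $0\leq r'\leq r/v$, so that $A\leq e^\eta r_1/r_2$ and $B\leq r_2/r_1$. By monotonicity of $\Lm$,
\begin{equation}
 \ell\leq\Lm\Big(e^{\eta}\frac{r_1}{r_2},\frac{r_2}{r_1}\Big),
 \qquad \eta=2\pi\mathcal T_\zeta\Delta t .
 \label{eq:area}
\end{equation}
This is a quantitative area theorem: it gives the growth of the area element required by a deformation $\ell$ in time $\Delta t=t_2-t_1$. Eliminating the areas with \eqref{eq:cosh} leaves a speed limit,
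\begin{equation}
 \boxed{\;\Delta t\geq\frac{\ln\cosh\ell}{\pi\mathcal T_\zeta}.\;}
 \label{eq:speed}
\end{equation}
We will see shortly that both bounds are optimal.

\section{The converse of the second law}

By a \emph{state} we mean the germ, at a cut, of the spacetime metric, the null hypersurface, and the clock on it. A state thus includes derivatives of the metric of all orders and in all directions. Take two states, an identification of their cuts with $\Sigma$, and a smooth protocol that agrees with their non-affinities near $t_1$ and $t_2$. These determine $A$, $B$ and $\ell$. Consider the strict form of \eqref{eq:law},
\begin{equation}
 A>1,\quad B>1,\quad \ell<\Lm(A,B)\quad\text{for all }x\in\Sigma .
 \label{eq:strict}
\end{equation}

\textbf{With matter.} \emph{Let both states obey the strict NEC. They are the end states of a null hypersurface with the given protocol and identification, in a smooth spacetime obeying the strict NEC, if and only if \eqref{eq:strict} holds.} The stress tensor here is the one defined by the Einstein equations. No particular matter Lagrangian is imposed.

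\textbf{In vacuum.} \emph{Let the two germs of $q_{ab}(t,x)$ solve \eqref{eq:ray} with $R_{kk}=0$, and let \eqref{eq:strict} hold. Then, for any $\Lambda$, there is a smooth vacuum spacetime with a null boundary that has the given protocol and whose cut metric agrees with these germs near its ends.} Any pair $(q,\theta_\zeta)$ has such a germ, with $\gamma$ constant and $r$ affine in $v$.

Necessity in the first statement follows from \eqref{eq:taylor} and \eqref{eq:identity} with $R_{kk}>0$. Sufficiency is proved in Appendix~\ref{app:converse}, along the following lines. The Raychaudhuri inequality is convex in suitable variables, so the profiles \eqref{eq:extremal} on different generators can be averaged into one smooth history with $R_{kk}>0$. In vacuum, this matter flux is replaced by rapidly oscillating shear, an idea taken from \cite{Burnett,LukRodnianski}. Two parameters per generator then restore the end data exactly. With matter, second transverse derivatives of the metric enforce the NEC in the remaining null directions.

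It follows that there is no further law for the data $(q,\theta_\zeta)$. If end data satisfy \eqref{eq:law}, then raising $\theta_{\zeta,1}$ and lowering $\theta_{\zeta,2}$ by an arbitrarily small constant gives \eqref{eq:strict}. The data realized in vacuum are therefore dense among those allowed by \eqref{eq:law}. Hence any continuous, non-strict inequality between these end data that holds on all vacuum boundaries with the given protocol is a consequence of \eqref{eq:law}. This includes inequalities that are nonlocal on $\Sigma$.

For homogeneous data on a torus the construction is independent of $x$. For $\Lambda=0$ the spacetime can then be taken to be the plane wave
\begin{equation}
 g=-2\,\dd u\,\dd v+r(v)^2\gamma_{ab}(v)\,\dd x^a\dd x^b,
 \label{eq:wave}
\end{equation}
with $u$ now a null coordinate and $\cN=\{u=0\}$. Its only field equation is \eqref{eq:ray}. Take shear-free germs with $r\propto v$ before the first cut and $r$ constant after the last. They extend to all $v>0$ and have $A=e^\eta r_1/r_2$, $B=r_2/r_1$. So every $\ell$ below the bound \eqref{eq:area} occurs. Choosing $r_2/r_1=e^{\eta/2}$ shows that \eqref{eq:speed} is optimal too.

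\section{Integrable entropies}

We turn to the question of SST. By an \emph{integrable entropy} we mean any diffeomorphism-invariant real function $S$ of the state. It need not be local or be a charge. An \emph{equilibrium} state is a cut of a Killing horizon with its Killing clock, and we require $S=\text{Area}/4G$ there. We call $S$ continuous (differentiable) if its restriction to any smooth finite-parameter family of states is continuous (differentiable) at the equilibrium members. The integral over the cut of a smooth function of the fields and finitely many derivatives has both properties.

Let $I\subset(0,\infty)$ be an interval, with infimum $\kappa_-$ and supremum $\kappa_+\leq\infty$. We demand that $S$ be non-decreasing on every null boundary obeying the NEC, for every clock with $\kappa_\zeta\in I$. Then
\begin{equation}
 \boxed{\begin{aligned}
 \text{a continuous $S$ exists}&\iff\kappa_->0,\\
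 \text{a differentiable $S$ exists}&\iff\kappa_-=\kappa_+ .
 \end{aligned}}
 \label{eq:threshold}
\end{equation}
The clocks of \cite{SST} correspond to $I=(0,\infty)$, so their suggestion is correct.

\textbf{Existence.} For $\kappa_->0$ let $S=\int_\Sigma\mathbf s$, where
\begin{equation}
 \mathbf s:=\frac{\eps_\Sigma}{4G}\,e^{-\theta_\zeta/\kappa_\pm}.
 \label{eq:s}
\end{equation}
We use $\kappa_+$ where $\theta_\zeta\geq0$ and $\kappa_-$ where $\theta_\zeta\leq0$. The Raychaudhuri equation for $\zeta$ is $\partial_t\theta_\zeta=\kappa_\zeta\theta_\zeta-\Theta^2-R_{\zeta\zeta}$, with $\Theta^2:=\frac14\tr[(q^{-1}\partial_tq)^2]$. The density \eqref{eq:s} is Lipschitz in $t$, and almost everywhere
\begin{equation}
 \partial_t\ln\mathbf s
 =\theta_\zeta\Big(1-\frac{\kappa_\zeta}{\kappa_\pm}\Big)
 +\frac{\Theta^2+R_{\zeta\zeta}}{\kappa_\pm}\geq0 .
 \label{eq:sdot}
\end{equation}
This entropy is continuous, and it is smooth if $\kappa_-=\kappa_+$.

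\textbf{Non-existence.} The vacuum waves \eqref{eq:wave} on a torus suffice. (For $\Lambda\neq0$ they are solutions with a constant vacuum energy, which obeys the NEC.) Fix $\kappa_0\in I$. Consider a cut $v=v_i$ near which $\gamma_{ab}=\delta_{ab}$ and $f'=\kappa_0$. In the coordinates $V=f/f_i$, $U=uf_i/\kappa_0$, the cut lies at $U=0$, $V=1$, and near it
\begin{equation}
\begin{gathered}
 g=-2\,\dd U\dd V+r_i^2\big[1+\vartheta_i(V-1)\big]^2\dd\mathbf x^2,\\
 \zeta=\kappa_0V\partial_V,\qquad \vartheta_i:=\frac{f_ir_i'}{\kappa_0r_i}.
\end{gathered}
\end{equation}
These states form a smooth two-parameter family, whose members with $\vartheta=0$ are Rindler equilibria. On it, $S$ is a function $S(r,\vartheta)$ with $S(r,0)=r^mS_0$ and $S_0>0$. The extension $\zeta=f\partial_v-uf'\partial_u$ obeys the transverse conditions of \cite{SST} and equals $\kappa_0(V\partial_V-U\partial_U)$ near each such cut. The argument therefore also covers charges that depend on the extension of the clock.

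Let $\kappa_-=0$. Start from $r_1=1$, $r_1'=0$, and let $\gamma$ run through a small non-constant loop based at $\delta_{ab}$, supported inside $0<v<1$. By \eqref{eq:ray}, $0<r_2<1$. We keep this spacetime fixed and vary the clock. For each $\varepsilon>0$ choose $f_1=\varepsilon$ and $0<f'\leq\kappa_0$, with $f'=\kappa_0$ near both ends and $\int_0^1f'\dd v\leq\varepsilon$. Then $\vartheta_2\to0$ as $\varepsilon\to0$. For a continuous $S$,
\begin{equation}
 S(r_2,\vartheta_2)-S(1,0)\longrightarrow(r_2^m-1)S_0<0 ,
\end{equation}
so the second law fails.

Now let $S$ be differentiable. Take $\gamma_{ab}=\delta_{ab}$ and $r=1+\varepsilon v$ on $[0,1]$. Fix a clock with $f'\in I$ and $f'=\kappa_0$ near both ends. The entropy changes by
\begin{equation}
 \Delta S=\varepsilon\Big[mS_0+\frac{f_2-f_1}{\kappa_0}\,\partial_\vartheta S(1,0)\Big]+o(\varepsilon).
 \label{eq:linear}
\end{equation}
Both signs of $\varepsilon$ are allowed, so the bracket must vanish. Since $S_0\neq0$, this happens for at most one value of $f_2-f_1=\int_0^1f'\dd v$. If $\kappa_-<\kappa_+$, that integral takes every value in $(\kappa_-,\kappa_+)$, a contradiction. This proves \eqref{eq:threshold}.

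\textbf{Black holes.} The obstruction is not peculiar to tori. Let $I=(0,\infty)$, let $S$ be continuous and obey the second law, and drop the normalization. Take any two equilibrium states that obey the NEC and have diffeomorphic cuts. Near each cut choose a time function $T$, with timelike gradient, that vanishes on the cut. Rescale the two metrics by $e^{2\varepsilon\psi}$, with $\psi=T-CT^2$ for the first and $\psi=-T-CT^2$ for the second. For null $y$, this changes $R_{\mu\nu}y^\mu y^\nu$ by
\begin{equation}
 -m\varepsilon\,y^\mu y^\nu\nabla_\mu\nabla_\nu\psi+m\varepsilon^2(y^\mu\nabla_\mu\psi)^2 .
\end{equation}
For large $C$ and all $\varepsilon>0$ this is positive near the cuts. For small $\varepsilon$ the new states thus obey the strict NEC, with $\kappa_\zeta>0$ and $\theta_{\zeta,1}>0>\theta_{\zeta,2}$.

Choose protocols with $\eta\leq1$ and $\Delta t\to\infty$. By \eqref{eq:ABclock} and \eqref{eq:Lbounds}, $A$, $B$ and $\Lm$ diverge uniformly while $\ell$ stays fixed. The converse then joins the first state to the second. Letting $\varepsilon\to0$ gives $S_1\leq S_2$ for the original equilibria, and exchanging them gives $S_1=S_2$. Such an entropy would take the same value on all non-extremal Kerr black holes.

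\section{Dissipation and the near-stationary limit}

\textbf{Exact dissipation bounds.} For an isothermal clock we may set $\kappa_\pm=\kappa_\zeta$ on each generator, and the first term of \eqref{eq:sdot} drops out. Since $\Theta^2=m[(\partial_t\ln r)^2+|\partial_t\gamma|^2]$, Cauchy--Schwarz gives
\begin{equation}
 \boxed{\;\ln\frac{\mathbf s_2}{\mathbf s_1}\geq
 \frac{\tr\ln^2(q_1^{-1}q_2)}{8\pi\mathcal T_\zeta\,\Delta t}.\;}
 \label{eq:dissipation}
\end{equation}
This is the member of \eqref{eq:family} with $\nu=\eta$ and $Q=\ln(r_2/r_1)$. It has the form of the bound of \cite{SalamonBerry}, but requires neither slow driving nor closeness to equilibrium. Equality holds for the vacuum plane waves $q=\operatorname{diag}(v^{2p_i})$ with $\sum p_i=\sum p_i^2$ and $v=e^{\kappa_\zeta t}$.

For a general clock, the accumulated entropy $\Delta S_{\rm hist}=\int\dd t\int_\Sigma\boldsymbol{\mathcal P}_\zeta$ of \cite{SST} obeys a similar bound. Concavity gives $r\geq\min(r_1,r_2)$, and $\ell^2\leq\eta\int|\partial_t\gamma|^2\kappa_\zeta^{-1}\dd t$. Hence, by \eqref{eq:P},
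\begin{equation}
 \Delta S_{\rm hist}\geq\frac m{4G}\int_\Sigma\eps_\star\min(r_1,r_2)^m\,\frac{\ell^2}{\eta}.
\end{equation}

\textbf{Comparison with HWZ.} For $\zeta=\kappa_0v\partial_v$, the entropy \eqref{eq:s} is
\begin{equation}
 \mathbf s=\frac{\eps_\Sigma}{4G}e^{-v\theta_k}
 =\frac{\eps_\Sigma}{4G}\big[1-v\theta_k+O(v^2\theta_k^2)\big].
\end{equation}
The first two terms are the HWZ density. The same coefficient, $\partial_\vartheta S=-mS_0$, is forced by \eqref{eq:linear} when $I=\{\kappa_0\}$.

Consider a vacuum perturbation of size $\varepsilon$ of a Killing horizon, with $\theta_k=O(\varepsilon^2)$ as in \cite{HWZ}. The strain $e_{ab}:=\frac12(q_2-q_1)_{ab}$ is of order $\varepsilon$, and \eqref{eq:dissipation} becomes
\begin{equation}
 \mathcal T_\zeta\,\Delta S_{\rm HWZ}\geq
 \frac1{8\pi G\,\Delta t}\int_\Sigma\eps_\Sigma\,e_{ab}e^{ab}+O(\varepsilon^3).
\end{equation}
The right-hand side is the least heat needed to produce this strain in a fluid of shear viscosity $1/16\pi G$, the value in the membrane paradigm \cite{PriceThorne}.

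\section{Discussion}

We have put the second law for null boundaries in a form that decides accessibility. Non-negative entropy production gives the first two inequalities in \eqref{eq:law}. The third is what the shear adds, and the converse shows that nothing else is missing. The first law of \cite{SST} is unaffected.

Equation~\eqref{eq:threshold} explains why a non-integrable entropy appears in \cite{SST} and an integrable one in \cite{Koivisto}. A clock that may run arbitrarily cold can make a finite loss of area look like a transition between near-equilibrium states, and no continuous state function increases along all such transitions. A constant temperature removes this possibility. Clocks that are adjusted to the evolving area, as in \cite{SSTNoether}, form a different class, to which \eqref{eq:threshold} does not apply.

Our results are classical and concern smooth boundaries in Einstein gravity. Data that saturate \eqref{eq:law} on only some generators are shown to be limits of realizable data, but we do not claim that they are realized. In vacuum we have not prescribed the transverse derivatives of the metric. These obey transport equations that give further obstructions \cite{ACR}, and finding all of them for large data remains open. The same is true under the dominant energy condition or for a fixed matter Lagrangian.

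\appendix

\section{The function $\Lm$}
\label{app:L}

\textbf{Existence.} Write \eqref{eq:PQ} as $A=a(P,Q)$ and $B=a(Q,P)$, where
\begin{equation}
 a(P,Q)=e^{-Q}+Q\,\frac{e^P-e^{-Q}}{P+Q}.
\end{equation}
The fraction is a difference quotient of the exponential, so $\partial_Pa>0$ for $Q>0$. Also $a(0,Q)=1$, and $a\to\infty$ as $P\to\infty$. Since $a$ is a weighted mean of $e^P$ and $e^{-Q}$, we have $1<a<e^P$ for $P,Q>0$.

Fix $A>1$. The equation $a(P,Q)=A$ defines a continuous function $P(Q)>\ln A$ on $Q>0$. Along this curve,
\begin{equation}
 1<a(Q,P)<e^Q,\qquad a(Q,P)>\frac{e^Q\ln A}{Q+\ln A}.
\end{equation}
So $a(Q,P)$ tends to $1$ as $Q\to0$ and to infinity as $Q\to\infty$. It therefore takes every value $B>1$.

\textbf{Uniqueness.} Let $(P,Q)$ and $(\bar P,\bar Q)$ both solve \eqref{eq:PQ}. Build the profile \eqref{eq:extremal} from the second pair, with a geodesic of length $\sqrt{\bar P\bar Q}$. Applying \eqref{eq:identity} to it with the first pair gives $\bar P\bar Q\leq PQ$. By symmetry the products are equal, and the equality case shows that the two profiles have the same $r$. Now $-r''/r=\alpha(1-\alpha)W^2/(\lambda_+\lambda_-)^2$ determines the polynomial $\lambda_+\lambda_-$ up to scale. Its factors are then fixed by $\lambda_\pm(0)=r_1$ and $\lambda_+'>\lambda_-'$. Hence the pairs coincide.

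\textbf{Properties.} Applying \eqref{eq:family} to the profile \eqref{eq:extremal} gives
\begin{equation}
 \Lm(A,B)^2=\min_{P+Q>0}F_{PQ}(A,B).
\end{equation}
The minimum is attained and each $F_{PQ}$ is strictly increasing in $A$ and $B$. Thus $\Lm$ is strictly increasing. The bounds $P>\ln A$ and $Q>\ln B$ give the first part of \eqref{eq:Lbounds}. Multiplying the two equations \eqref{eq:PQ} gives
\begin{equation}
 AB=1+PQ\Big(\frac{\sinh(\nu/2)}{\nu/2}\Big)^2\geq1+\sinh^2\Lm ,
\end{equation}
because $\nu/2\geq\sqrt{PQ}=\Lm$. If $A=B$, the solution is $P=Q=\operatorname{arccosh}A$ and equality holds.

\section{Proof of the converse}
\label{app:converse}

Assume \eqref{eq:strict}. The protocol defines a smooth affine parameter $v(t,x)$, equal to $0$ and $1$ on the two cuts, and we work on $[0,1]\times\Sigma$. We write $\varphi:=R_{kk}/m$. Hats denote the prescribed germs near $v=0,1$. Thus $\hat\varphi>0$ with matter and $\hat\varphi=0$ in vacuum.

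\subsection{A reference history}

We first find smooth functions $y(v,x)$ and $\xi(v,x)$ such that $e^y$ has the prescribed values and first derivatives at both ends, $\xi(0,x)=0$, $\xi(1,x)=1$, and
\begin{equation}
 y''+y'^2+\ell(x)^2\,\xi'^2<0 .
 \label{eq:sub}
\end{equation}
At a given $x_0$ take $y=\ln r$ and $\xi=\sigma/\nu$ from \eqref{eq:extremal}. They satisfy $y''+y'^2=-\Lm^2\xi'^2$ with $\xi'>0$. Since $\ell<\Lm$, \eqref{eq:sub} holds at $x_0$.

For nearby $x$, keep $\xi$ and add to $y$ the cubic polynomial in $v$ that corrects its four end values. This polynomial is smooth in $x$ and vanishes at $x_0$, so \eqref{eq:sub} persists in a neighborhood. Cover $\Sigma$ by finitely many such neighborhoods, and average the local solutions with a partition of unity in $x$. The end conditions are affine in $(y,\xi)$ and the left-hand side of \eqref{eq:sub} is convex, so both survive.

Set $r_0=e^y$ and $\gamma_0=\Gamma(\xi)$. These are smooth, and
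\begin{equation}
 r_0''+\big(|\gamma_0'|^2+\varphi_0\big)r_0=0
\end{equation}
with a smooth $\varphi_0>0$.

\subsection{Matching the germs and removing the matter}

Let $\varphi_c:=\varphi_0+c_1+c_2v$. Here $c$ ranges over a closed disc about $0$, small enough that $\varphi_c>0$. For large $\omega$, choose a smooth cutoff $0\leq\chi(v)\leq1$ that vanishes within $\omega^{-1/2}$ of the ends, equals $1$ farther than $2\omega^{-1/2}$ from them, and has $\chi'=O(\omega^{1/2})$. Let $\bar\gamma$ be $(1-\chi)\hat\gamma+\chi\gamma_0$, rescaled to have area form $\eps_\star$. In the end layers $\hat\gamma-\gamma_0=O(\omega^{-1/2})$, so $\bar\gamma'$ is bounded uniformly in $\omega$.

With matter, define
\begin{equation}
 \gamma_\omega:=\bar\gamma,\qquad
 \varphi_\omega:=(1-\chi)\hat\varphi+\chi\varphi_c>0 .
\end{equation}

In vacuum, choose symmetric tensor fields $e_1,\dots,e_J$ that span the symmetric tensors at every point of $\Sigma$. Let $E_j$ be the trace-free part of $\bar\gamma^{-1}e_j$. Since $m\geq2$, the $E_j$ never all vanish at one point. We can therefore rescale them by a common smooth factor so that $\sum_j\tr E_j^2=8m$. Using several tensors avoids any condition on the topology of $\Sigma$. Define $\varphi_\omega:=0$ and
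\begin{equation}
 \gamma_\omega:=\bar\gamma\exp\Big[\chi\sqrt{\varphi_c}\,\sum_{j=1}^JE_j\frac{\sin j\omega v}{j\omega}\Big].
\end{equation}
The exponent is trace-free and $\bar\gamma$-self-adjoint, so $\gamma_\omega$ is again a shape. Moreover,
\begin{equation}
\begin{split}
 \gamma_\omega^{-1}\gamma_\omega'={}&\bar\gamma^{-1}\bar\gamma'
 +\chi\sqrt{\varphi_c}\sum_jE_j\cos j\omega v\\
 &+O(\omega^{-1/2}).
\end{split}\label{eq:osc}
\end{equation}

In both cases put $\Phi_\omega:=|\gamma_\omega'|^2+\varphi_\omega$ and $\Phi_\infty:=|\gamma_0'|^2+\varphi_c$. Then:
\begin{enumerate}
\item[(a)] $(\gamma_\omega,\varphi_\omega)=(\hat\gamma,\hat\varphi)$ near the ends;
\item[(b)] $\Phi_\omega$ and its first two $c$-derivatives are bounded uniformly in $(\omega,v,x,c)$;
\item[(c)] $\int_0^v(\Phi_\omega-\Phi_\infty)\,\dd v\to0$ uniformly as $\omega\to\infty$.
\end{enumerate}
Properties (a) and (b) are immediate from the formulas. For (c), the end layers contribute $O(\omega^{-1/2})$. Between them, the difference vanishes in the matter case. In vacuum, square \eqref{eq:osc}. The non-oscillating part is $|\gamma_0'|^2+\frac1{8m}\varphi_c\sum_j\tr E_j^2=\Phi_\infty$. Up to $O(\omega^{-1/2})$, every other term is a fixed smooth function times $\cos n\omega v$ with $n\geq1$, and integrates to $O(\omega^{-1})$.

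\subsection{Restoring the end data}

Let $r_\omega$ solve $r''+\Phi_\omega r=0$ with data $(r_1,r_1')$ at $v=0$, and similarly for $\omega=\infty$. Let $\mathcal E_\omega(x,c)\in\mathbb R^2$ be the value of $(r_\omega,r_\omega')$ at $v=1$, minus $(r_2,r_2')$. By construction, $\mathcal E_\infty(x,0)=0$.

The difference $D=r_\omega-r_\infty$ obeys $D(0)=0$ and
\begin{equation}
 D'(v)=-\int_0^v\Phi_\omega D-\int_0^v(\Phi_\omega-\Phi_\infty)\,r_\infty .
\end{equation}
The last integral tends uniformly to zero, by (c) and an integration by parts. Gronwall's inequality then gives $D,D'\to0$ uniformly. By (b), the second $c$-derivatives of $\mathcal E_\omega$ are uniformly bounded. Interpolation shows that $\mathcal E_\omega\to\mathcal E_\infty$ uniformly together with its first $c$-derivatives.

The matrix $M(x):=\partial_c\mathcal E_\infty(x,0)$ is invertible. To see this, let $c$ lie in its kernel. The linearized solution and its derivative then vanish at both ends, so Green's identity gives
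\begin{equation}
 \int_0^1(c_1+c_2v)\,r_0\,Z\,\dd v=0
\end{equation}
for every solution $Z$ of the linear equation obeyed by $r_0$. If $c_1+c_2v$ does not change sign in $(0,1)$, take $Z=r_0$. If it changes sign at $v_*$, take $Z=r_0\int_{v_*}^vr_0^{-2}$. In either case the integrand has one sign, and hence $c=0$.

By compactness of $\Sigma$, we can shrink the disc so that $r_\infty>0$ and $\|1-M^{-1}\partial_c\mathcal E_\infty\|\leq\frac14$ on it, for all $x$. For large $\omega$, the map $c\mapsto c-M^{-1}\mathcal E_\omega(x,c)$ is then a contraction of the disc into its interior, and $r_\omega>0$. Its unique fixed point $c(x)$ solves $\mathcal E_\omega=0$, and is smooth by the implicit function theorem.

We now have a smooth solution $(r,\gamma,\varphi)$ of \eqref{eq:ray} with the required end data, with $\varphi>0$ or $\varphi=0$ respectively. By (a) and uniqueness for ordinary differential equations, it coincides with the prescribed germs near both ends. In particular, it extends slightly beyond them.

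\subsection{The spacetime}

\textbf{Vacuum.} Characteristic data on two transversally intersecting null hypersurfaces consist of cut metrics that solve the vacuum Raychaudhuri equation and agree on the intersection, together with the scalar product of the generators and a torsion one-form there \cite{Rendall,ChruscielPaetz}. For smooth data and any $\Lambda$, in $d\geq4$, the vacuum development contains a one-sided future neighborhood of both hypersurfaces (Theorem~1.1 of \cite{CWG}, extending \cite{Luk}).

Attach a second null hypersurface to a cut just before $t_1$. Give it a cut metric independent of its affine parameter, scalar product $-1$ and zero torsion. The theorem provides the required spacetime. Attaching it just after $t_2$ and reversing time puts the spacetime on the past side of $\cN$ instead. Since $v$ is affine, $\zeta=\partial_t$ has the prescribed protocol.

\textbf{Matter.} In Gaussian null coordinates \cite{MoncriefIsenberg} adapted to its clock, each of the two states has the form
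\begin{equation}
\begin{split}
 g={}&2\,\dd t\,\dd\rho-2\rho K\dd t^2+2\rho\,b_a\,\dd t\,\dd x^a\\
 &+q_{ab}\,\dd x^a\dd x^b,
\end{split}\label{eq:gnc}
\end{equation}
with $\cN=\{\rho=0\}$ and $K|_{\cN}=\kappa_\zeta$. Using a partition of unity, extend $K$, $b_a$ and $q_{ab}$ to a neighborhood of all of $\cN$. Do this so that on $\cN$ the function $K$ is the protocol and $q$ is the metric just constructed. By \eqref{eq:ray}, $R_{kk}=m\varphi>0$. The strict NEC already holds on two closed end collars of $\cN$.

Let $\psi(t)\geq0$ be a smooth function that vanishes near $t_1,t_2$ and equals $1$ outside these collars. Add to \eqref{eq:gnc} the term $\rho^2H$, where
\begin{equation}
 H=-C\psi\,\big(\dd t^2+q_{ab}\,\dd x^a\dd x^b\big),\qquad C>0 .
\end{equation}
The metric and its first derivatives on $\cN$ are unchanged, as are the two states. On $\cN$ we have $\zeta_\mu=\partial_\mu\rho$, and the Ricci tensor changes by exactly
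\begin{equation}
 \zeta_\mu H_{\nu\lambda}\zeta^\lambda+\zeta_\nu H_{\mu\lambda}\zeta^\lambda
 -\zeta_\mu\zeta_\nu H^\lambda{}_\lambda .
\end{equation}
A null vector $y$ obeys $2y^ty^\rho=-q_{ab}y^ay^b$. Hence $R_{\mu\nu}y^\mu y^\nu$ increases by
\begin{equation}
 C\psi\,\big[q_{ab}y^ay^b+m\,(y^\rho)^2\big]\geq0 .
\end{equation}
The bracket vanishes only for $y\propto\zeta$.

The set of normalized null directions over $\cN$ is compact. Before the change, $R_{\mu\nu}y^\mu y^\nu$ is positive on an open subset that contains the generator directions and all directions over the collars. On the compact complement, $\psi=1$ and the bracket has a positive lower bound. For large $C$ the strict NEC therefore holds on all of $\cN$, and by continuity in a neighborhood of it. This completes the proof.

\begin{thebibliography}{99}
\bibitem{Hawking} S.~W. Hawking, Phys. Rev. Lett. \textbf{26}, 1344 (1971).
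\bibitem{Bekenstein} J.~D. Bekenstein, Phys. Rev. D \textbf{7}, 2333 (1973).
\bibitem{Jacobson} T. Jacobson, Phys. Rev. Lett. \textbf{75}, 1260 (1995).
\bibitem{HWZ} S. Hollands, R.~M. Wald and V.~G. Zhang, Phys. Rev. D \textbf{110}, 024070 (2024), arXiv:2402.00818.
\bibitem{RignonBret} A. Rignon-Bret, Phys. Rev. D \textbf{108}, 044069 (2023), arXiv:2303.07262.
\bibitem{VisserYan} M.~R. Visser and Z. Yan, JHEP \textbf{10}, 029 (2024), arXiv:2403.07140.
\bibitem{Ashtekar} A. Ashtekar, D.~E. Paraizo and J. Shu, ``Thermodynamics of dynamical black holes beyond perturbation theory,'' arXiv:2604.00170.
\bibitem{CFL} L. Ciambelli, L. Freidel and R.~G. Leigh, JHEP \textbf{01}, 166 (2024), arXiv:2309.03932.
\bibitem{SSTNoether} V.~R. Shajiee, M.~M. Sheikh-Jabbari and V. Taghiloo, ``Dynamical entropy is a Noether charge,'' arXiv:2607.14289.
\bibitem{SST} V.~R. Shajiee, M.~M. Sheikh-Jabbari and V. Taghiloo, ``Gravity/thermodynamics correspondence for generic dynamical spacetimes,'' arXiv:2611.21730.
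\bibitem{Koivisto} T.~S. Koivisto, ``Dynamical black hole entropy in Einstein gravity,'' arXiv:2612.43426; ``The second law of learning from the past light cone,'' preprint (2026).
\bibitem{LiebYngvason} E.~H. Lieb and J. Yngvason, Phys. Rep. \textbf{310}, 1 (1999).
\bibitem{Brandao} F. Brand\~ao, M. Horodecki, N. Ng, J. Oppenheim and S. Wehner, Proc. Natl. Acad. Sci. USA \textbf{112}, 3275 (2015).
\bibitem{FEB} A. Herderschee and A.~C. Wall, ``Bounding field excursions along null geodesics with applications to cosmology,'' arXiv:2510.01554.
\bibitem{SalamonBerry} P. Salamon and R.~S. Berry, Phys. Rev. Lett. \textbf{51}, 1127 (1983).
\bibitem{Bravetti} A. Bravetti, C. Gruber and C.~S. Lopez-Monsalvo, ``Thermodynamic optimization of a Penrose process: an engineers' approach to black hole thermodynamics,'' arXiv:1511.06801.
\bibitem{ACR} S. Aretakis, S. Czimek and I. Rodnianski, ``The characteristic gluing problem for the Einstein equations and applications,'' arXiv:2107.02441.
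\bibitem{KehleUnger} C. Kehle and R. Unger, ``Gravitational collapse to extremal black holes and the third law of black hole thermodynamics,'' arXiv:2211.15742.
\bibitem{Bhatia} R. Bhatia, \emph{Positive Definite Matrices} (Princeton University Press, 2007), Chap.~6.
\bibitem{GardnerWilkens} R.~B. Gardner and G.~R. Wilkens, ``The fundamental theorems of curves and hypersurfaces in centro-affine geometry,'' Bull. Belg. Math. Soc. \textbf{4}, 379 (1997).
\bibitem{Burnett} G.~A. Burnett, J. Math. Phys. \textbf{30}, 90 (1989).
\bibitem{LukRodnianski} J. Luk and I. Rodnianski, ``High-frequency limits and null dust shell solutions in general relativity,'' arXiv:2009.08968.
\bibitem{PriceThorne} R.~H. Price and K.~S. Thorne, Phys. Rev. D \textbf{33}, 915 (1986).
\bibitem{Rendall} A.~D. Rendall, Proc. R. Soc. Lond. A \textbf{427}, 221 (1990).
\bibitem{ChruscielPaetz} P.~T. Chru\'sciel and T.-T. Paetz, Class. Quantum Grav. \textbf{29}, 145006 (2012).
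\bibitem{CWG} P.~T. Chru\'sciel, R. Tagne Wafo and F. Gray, ``The `neighborhood theorem' for the general relativistic characteristic Cauchy problem in higher dimensions,'' arXiv:2305.07306.
\bibitem{Luk} J. Luk, Int. Math. Res. Not. \textbf{2012}, 4625 (2012).
\bibitem{MoncriefIsenberg} V. Moncrief and J. Isenberg, Commun. Math. Phys. \textbf{89}, 387 (1983).
\end{thebibliography}

\end{document}
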